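\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\Hev}{H_G^{\mathrm{even}}(X)}
\newcommand{\Hodd}{H_G^{\mathrm{odd}}(X)}

\begin{document}

\title[The Cohen--Macaulay criterion in cohomogeneity one]{A short proof of the Cohen--Macaulay criterion\\ for cohomogeneity one spaces}
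\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amann and Zarei determined when the rational equivariant cohomology of a cohomogeneity one Alexandrov space, or of a more general double mapping cylinder of homogeneous spaces, is Cohen--Macaulay. We give a short proof of their theorem. Depth and dimension are read off from the Mayer--Vietoris sequence, with the help of an idempotent in the group algebra of a finite group.

The proof uses no rational homotopy theory, and it removes the hypothesis that the classifying spaces of the isotropy groups be Sullivan spaces. A few more lines settle the case of arbitrary corank.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem of Amann and Zarei \cite{AZ} which decides when a cohomogeneity one action on a singular space is Cohen--Macaulay. The answer can be read off from one exact sequence, once one knows that a sum of two rings of invariants splits off from the ambient polynomial ring.

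\medskip

Throughout, $G$ is a compact connected Lie group and cohomology has rational coefficients. The equivariant cohomology $H_G^*(X)=H^*(\E G\times_G X)$ of a $G$-space $X$ is a module over $H^*(\B G)$. One calls $X$ \emph{Cohen--Macaulay} if the depth of this module equals its Krull dimension. This condition was studied in \cite{GT,GR} as a substitute for equivariant formality which remains useful when all isotropy groups have small rank. Goertsches and Mare \cite{GM14,GM17} verified it for cohomogeneity one actions on closed manifolds. Amann and Zarei found that it can fail on Alexandrov spaces, for instance for the action of $\mathrm{SU}(3)$ on the suspension of the Aloff--Wallach space $W^7_{1,1}$.

Their characterization concerns the following spaces. Given closed subgroups $H\subseteq K^\pm\subseteq G$, the \emph{generalized cohomogeneity one space} with group diagram $(G,H,K^-,K^+)$ is the double mapping cylinder $X$ of the projections
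\[
G/K^-\longleftarrow G/H\longrightarrow G/K^+ .
\]
Equivalently, $X$ is obtained by gluing the two cone bundles $G\times_{K^\pm}C(K^\pm/H)$ along $G/H$. The spaces $K^\pm/H$ are its \emph{normal fibres}. We write $\rho^\pm\colon H^*(\B K^\pm)\to H^*(\B H)$ for the restriction maps, and we set
\[
r=\rank H,\qquad k=\max\{\rank K^-,\rank K^+\}.
\]
If $X$ is an Alexandrov space, then $k\le r+1$ (see Section~\ref{S:curv}).

\begin{theorem}\label{T:main}
A generalized cohomogeneity one space with $k\le r+1$ is Cohen--Macaulay if and only if either
\begin{enumerate}
\item $k=r$, or
\item $k=r+1$ and $\im\rho^-+\im\rho^+=H^*(\B H)$.
\end{enumerate}
\end{theorem}

\begin{rem}
This is \cite[Theorem 1]{AZ} with two hypotheses omitted. There the normal fibres are required to be connected of positive dimension, and $\B H$, $\B K^\pm$ are required to be Sullivan spaces. Whether the second requirement can be dropped is left open in \cite[Section 1]{AZ}.
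\end{rem}

The same argument decides all remaining group diagrams.

\begin{theorem}\label{T:corank}
A generalized cohomogeneity one space with $k\ge r+2$ is Cohen--Macaulay if and only if one of the maps $\rho^\pm$ is bijective.
\end{theorem}

As an application we obtain a counterpart of \cite[Theorem 2]{AZ} without the Sullivan hypothesis. A cohomological condition takes the place of the list of fibres given there.

\begin{theorem}\label{T:fibres}
Let $F^-$ and $F^+$ be connected positively curved homogeneous spaces of positive dimension. They are the normal fibres of some closed cohomogeneity one Alexandrov space which is not Cohen--Macaulay if and only if
\begin{itemize}
\item at least one of them has odd dimension, and
\item each of them has non-zero rational cohomology in some positive even degree.
\end{itemize}
\end{theorem}

In particular, the action is Cohen--Macaulay if both fibres are spherical space forms. This is the situation of the orbifolds in \cite[Theorem 3]{AZ}.

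\medskip

Let us recall how Theorem~\ref{T:main} was obtained before. For necessity, \cite{AZ} builds a rational model of the Borel construction, exhibits zero-divisors in it, and compares regular sequences in the cohomology ring with those in its even part. For sufficiency it adapts two earlier results. One is the theorem of Goertsches and Rollenske on isotropy groups of constant rank \cite[Corollary 4.3]{GR}, which rests on a Leray spectral sequence (see \cite{Fr} for singular spaces). The other is the argument of \cite[Section 4]{GM14} for manifolds, which in the case $\rank K^-\ne\rank K^+$ works with the relative cohomology of a disc bundle. We use neither result.

Several of our ingredients do come from earlier work. Goertsches and Mare \cite{GM14} applied the depth lemma to the Mayer--Vietoris sequence, and the last step of our proof is theirs. The four-term form \eqref{E:MV} of that sequence is due to Carlson, Goertsches, He and Mare \cite[Section 3]{CGHM}, who also consider the finite group generated by the Weyl groups of $K^\pm$. Proving the Cohen--Macaulay property by splitting a module off a polynomial ring is the classical method of Hochster and Eagon \cite{HE}; see also \cite{St} and \cite[Section 2]{GR}.

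\medskip

Two observations shorten the proof. First, by Maschke's theorem the \emph{sum} of the rings of invariants of two subgroups of a finite group is again a direct summand. This disposes of the case $k=r$, and it reduces the case $\rank K^-\neq\rank K^+$ to the same form as the case $\rank K^-=\rank K^+>r$. Second, if $k>r$, then the even part of $H_G^*(X)$ has dimension $k$, while the odd part has dimension at most $r$. So the odd part must vanish if $X$ is Cohen--Macaulay, and its vanishing is exactly the surjectivity in (2).

\medskip

\noindent\textbf{Structure of the article.}
Section~\ref{S:actions} sets up the exact sequence, and Section~\ref{S:CM} lists the commutative algebra we need. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}. The last two sections are supplements, on which that proof does not depend. They contain the proofs of Theorems~\ref{T:corank} and~\ref{T:fibres}.

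\section{Cohomogeneity one actions}\label{S:actions}

We abbreviate
\[
R=H^*(\B G),\qquad A^\pm=H^*(\B K^\pm),\qquad A=H^*(\B H).
\]
For every closed subgroup $L\subseteq G$, restriction makes $H^*(\B L)=H_G^*(G/L)$ an $R$-module. These modules are described by Borel's theorem.

\begin{thm}[Borel]\label{T:Borel}
Let $L$ be a compact Lie group with maximal torus $T$, and let $W_L$ be the image of the conjugation map $N_L(T)\to\Aut(T)$. Then restriction maps $H^*(\B L)$ isomorphically onto $H^*(\B T)^{W_L}$. In particular, $H^*(\B L)$ vanishes in odd degrees.
\end{thm}

For connected $L$ see \cite{Bo}. The general case follows from that of the identity component $L_0$. Indeed, $H^*(\B L)=H^*(\B L_0)^{L/L_0}$ by transfer, and $L=L_0N_L(T)$ by the conjugacy of maximal tori.

The double mapping cylinder $X$ is covered by two invariant open sets which deformation retract equivariantly onto $G/K^-$ and $G/K^+$, and whose intersection does so onto $G/H$. The equivariant Mayer--Vietoris sequence of this cover is $R$-linear. Since $A^\pm$ and $A$ vanish in odd degrees, it reduces to the exact sequence
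\begin{equation}\label{E:MV}
0\longrightarrow \Hev\longrightarrow A^-\oplus A^+\xrightarrow{\ \rho^+-\rho^-\ }A\longrightarrow \Hodd\longrightarrow 0 .
\end{equation}
The last map raises degrees by one, which affects neither depth nor dimension. As $R$ is evenly graded, we have a decomposition of $R$-modules
\begin{equation}\label{E:parity}
H_G^*(X)=\Hev\oplus\Hodd .
\end{equation}

\section{Cohen--Macaulay modules}\label{S:CM}

Let $M$ be a finitely generated graded $R$-module. Its dimension is the Krull dimension of $R/\Ann M$, and its depth is the maximal length of an $M$-regular sequence in $R^{>0}$. We put $\dim 0=-\infty$ and $\depth 0=\infty$. We use the following standard facts; see \cite[Propositions 1.2.9 and 1.2.12, and Section 1.5]{BH}. First,
\begin{equation}\label{E:basic}
\depth M\le\dim M\quad\text{if }M\ne0,\qquad\quad \depth(M\oplus N)=\min\{\depth M,\depth N\}.
\end{equation}
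Second, every exact sequence $0\to N\to M\to Q\to 0$ satisfies
\begin{align}
\dim M&=\max\{\dim N,\dim Q\},\label{E:dim}\\
\depth N&\ge\min\{\depth M,\depth Q+1\},\label{E:depth}\\
\depth Q&\ge\min\{\depth M,\depth N-1\}.\label{E:depth2}
\end{align}

Let $\CM_d$ be the class of finitely generated graded $R$-modules $M$ with $\dim M\le d\le\depth M$. It consists of the zero module and the Cohen--Macaulay modules of dimension $d$. By \eqref{E:basic} and \eqref{E:dim}, it is closed under finite direct sums and under passing to direct summands.

\begin{lem}\label{L:torus}
Let $T\subseteq G$ be a torus of dimension $d$, and let $S=H^*(\B T)$. Then $S\in\CM_d$. Moreover, the image $W$ of $N_G(T)$ in $\Aut(T)$ is finite and acts $R$-linearly on $S$.
\end{lem}

\begin{proof}
Choose a maximal torus $T'\supseteq T$ of $G$. The polynomial ring $H^*(\B T')$ is a finite module over its ring of Weyl group invariants $R$, and it surjects onto $S$. So $S$ is finite over the image of $R$, and this image has dimension $d$. A homogeneous system of parameters of the image is also one of the polynomial ring $S$, and is therefore an $S$-regular sequence of length $d$. Hence $S\in\CM_d$.

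The group $W$ is compact and discrete, hence finite. It acts on $S$ by ring automorphisms. These fix the image of $R$, because inner automorphisms of $G$ act trivially on $H^*(\B G)$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We begin with the splitting announced in the introduction.

\begin{lem}\label{L:split}
Let a finite group $W$ act on a graded $R$-module $S$ by degree-preserving $R$-linear maps, and let $U,V\subseteq W$ be subgroups. Then $S^U+S^V$ is a direct summand of $S$. In particular, so is $S^U$.
\end{lem}

\begin{proof}
The element $e_U=\frac1{|U|}\sum_{u\in U}u$ of the group algebra $\QQ W$ satisfies $e_US=S^U$, and likewise for $V$. By Maschke's theorem the right ideal $J=e_U\QQ W+e_V\QQ W$ has a complementary right ideal, so $J=e\,\QQ W$ for an idempotent $e$. Then $S^U+S^V=JS=eS$, and $S=eS\oplus(1-e)S$.
\end{proof}

\begin{prop}\label{P:key}
Let $H\subseteq G$ be a closed subgroup of rank $r$, and let $A=H^*(\B H)$.
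\begin{enumerate}
\item[(i)] $A$ is a Cohen--Macaulay $R$-module of dimension $r$.
\item[(ii)] Let $K_1,K_2\subseteq G$ be closed subgroups of rank $r$ containing $H$. Then restriction embeds $A_i=H^*(\B K_i)$ into $A$, and both $A_1\cap A_2$ and $A/(A_1+A_2)$ belong to $\CM_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a maximal torus $T$ of $H$, and let $S\in\CM_r$ and $W$ be as in Lemma~\ref{L:torus}. By Theorem~\ref{T:Borel} and Lemma~\ref{L:split}, $A=S^{W_H}$ is a non-zero direct summand of $S$. This gives (i).

In (ii) the torus $T$ is also maximal in $K_i$, so restriction is the inclusion $A_i=S^{W_{K_i}}\subseteq A$. The intersection $A_1\cap A_2$ is the ring of invariants of the subgroup of $W$ generated by $W_{K_1}$ and $W_{K_2}$, hence a direct summand of $S$. By Lemma~\ref{L:split} we can also write $S=(A_1+A_2)\oplus C$. Then $A=(A_1+A_2)\oplus(A\cap C)$, so $A/(A_1+A_2)$ is isomorphic to a direct summand of $A$. Thus both modules belong to $\CM_r$.
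\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $k=r$. Then \eqref{E:MV} identifies $\Hev$ with $A^-\cap A^+$ and $\Hodd$ with $A/(A^-+A^+)$. Both belong to $\CM_r$ by Proposition~\ref{P:key}(ii). Hence so does their direct sum $H_G^*(X)$, and $X$ is Cohen--Macaulay.

Now suppose that $k>r$, say $\rank K^+=k$. Put
\[
(M,Q)=\begin{cases}
(A^-\oplus A^+,\ A)&\text{if }\rank K^->r,\\
(A^+,\ A/A^-)&\text{if }\rank K^-=r.
\end{cases}
\]
In the second case $\rho^-$ is injective, so we may divide both middle terms of \eqref{E:MV} by $A^-$. In either case we get an exact sequence
\begin{equation}\label{E:MQ}
0\longrightarrow\Hev\longrightarrow M\longrightarrow Q\longrightarrow\Hodd\longrightarrow0 .
\end{equation}
By part (i) of Proposition~\ref{P:key}, applied to $H$ and to $K^\pm$, and by part (ii) with $K_1=K_2=K^-$ in the second case, we have
\begin{equation}\label{E:bounds}
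\dim M=k,\qquad \depth M\ge r+1,\qquad Q\in\CM_r .
\end{equation}
Submodules and quotients of $Q$ have dimension at most $r<k$. So \eqref{E:dim} gives $\dim\Hev=k$ and $\dim\Hodd\le r$, whence $\dim H_G^*(X)=k$.

If $\im\rho^-+\im\rho^+\neq A$, then $\Hodd\ne0$ by \eqref{E:MV}. From \eqref{E:parity} and \eqref{E:basic} we get
\[
\depth H_G^*(X)\le\depth\Hodd\le\dim\Hodd\le r<k ,
\]
so $X$ is not Cohen--Macaulay.

If $\im\rho^-+\im\rho^+=A$, then $\Hodd=0$, and \eqref{E:MQ} is a short exact sequence
\begin{equation}\label{E:short}
0\longrightarrow H_G^*(X)\longrightarrow M\longrightarrow Q\longrightarrow0 .
\end{equation}
Now \eqref{E:depth} and \eqref{E:bounds} give $\depth H_G^*(X)\ge r+1$. Since $k=r+1$, the space $X$ is Cohen--Macaulay.
\end{proof}

\section{On relaxing the rank condition}\label{S:corank}

The hypothesis $k\le r+1$ entered only in the last sentence of the preceding proof.

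\begin{proof}[Proof of Theorem~\ref{T:corank}]
Say $\rank K^+=k\geq r+2$, and suppose that $X$ is Cohen--Macaulay. As shown above, $H_G^*(X)$ then has depth $k$ and fits into \eqref{E:short}. By \eqref{E:depth2} and \eqref{E:bounds} we have $\depth Q\ge r+1>\dim Q$, which forces $Q=0$. As $A\ne0$, this means that $\rank K^-=r$ and that $\rho^-$ is bijective.

Conversely, if $\rho^\pm$ is bijective, then $H_G^*(X)\cong A^\mp$ by \eqref{E:MV}. This module is Cohen--Macaulay by Proposition~\ref{P:key}(i).
\end{proof}

\begin{example}
Let $n\ge2$. The diagram $(T^n,1,S^1,T^n)$ considered in \cite{AZ} is not Cohen--Macaulay, since neither restriction map is injective. The diagram
\[
(\mathrm{SO}(3)\times T^n,\ \mathrm{O}(2),\ \mathrm{SO}(3),\ \mathrm{O}(2)\times T^n)
\]
also has $k-r=n$, but it is Cohen--Macaulay. Indeed, $\mathrm{O}(2)$ and $\mathrm{SO}(3)$ have the same maximal torus and the same Weyl group, so $\rho^-$ is bijective.
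\end{example}

\section{Positively curved normal fibres}\label{S:curv}

We recall two geometric facts. By \cite[Theorem A]{GS}, the closed cohomogeneity one Alexandrov spaces whose orbit space is an interval are, up to equivariant homeomorphism, the generalized cohomogeneity one spaces whose normal fibres are positively curved homogeneous spaces. By Berger's rank lemma (see \cite{WZ}), a positively curved homogeneous space $K/H$ has $\rank K-\rank H=0$ if its dimension is even, and $\rank K-\rank H=1$ if its dimension is odd.

\begin{lem}\label{L:onto}
Let $H\subseteq K$ be compact Lie groups with $F=K/H$ connected. If $H^{2i}(F)=0$ for all $i>0$, then $\rho\colon H^*(\B K)\to H^*(\B H)$ is surjective. The converse holds if $K$ is connected and $\rank K\le\rank H+1$.
\end{lem}

\begin{proof}
The Serre spectral sequence of $F\to\B H\to\B K$ has
\[
E_2^{p,q}=\bigl(H^p(\B K_0)\otimes H^q(F)\bigr)^{K/K_0},
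\]
which vanishes for odd $p$. Under the assumption on $F$, only the row $q=0$ contributes to even total degrees. As $H^*(\B H)$ is evenly graded, the edge map $\rho$ is surjective.

For the converse, note that $P=H^*(\B K)$ is a polynomial ring in $\rank K$ variables. By Proposition~\ref{P:key}(i) with $G=K$, the $P$-module $H^*(\B H)$ has depth $\rank H$. So it has projective dimension at most one, by the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH}. If $\rho$ is surjective, its kernel is therefore a free ideal, hence zero or generated by one homogeneous element $f$. Then $\Tor^P(H^*(\B H),\QQ)$ is spanned by $1$ and at most one further class, of odd total degree $\deg f-1$. Since $\B K$ is simply connected, the Eilenberg--Moore spectral sequence \cite[Chapter 7]{Mc} converges from this $\Tor$ group to $H^*(F)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fibres}]
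Let $X$ have normal fibres $F^\pm$. If both have even dimension, then $k=r$. Otherwise $k=r+1$, and if one fibre has no cohomology in positive even degrees, then one of $\rho^\pm$ is surjective by Lemma~\ref{L:onto}. In both cases $X$ is Cohen--Macaulay by Theorem~\ref{T:main}. So the two conditions are necessary.

Suppose that they hold. Write $F^\pm=G^\pm/H^\pm$, where $G^\pm$ is the identity component of the isometry group. As in \cite{AZ}, consider the join $F^-*F^+$. It is an Alexandrov space with group diagram
\[
(G^-\times G^+,\ H^-\times H^+,\ G^-\times H^+,\ H^-\times G^+),
\]
and $k=r+1$. The cokernels $C^\pm$ of the maps $H^*(\B G^\pm)\to H^*(\B H^\pm)$ are non-zero by Lemma~\ref{L:onto}. The K\"unneth formula gives $A/(\im\rho^-+\im\rho^+)\cong C^-\otimes C^+\neq0$. By Theorem~\ref{T:main}, the join is not Cohen--Macaulay.
\end{proof}

\end{document}
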